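# A direct proof that the Belgun–Moroianu conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matveev and Nikolayevsky constructed a closed manifold with a nonflat, reducible, locally metric connection that preserves a conformal structure but is not a Levi-Civita connection. We prove their theorem directly from the definitions. The connection is prescribed in a global frame by three constant matrices: zero, a skew-symmetric matrix and the identity. Each required property then takes one or two lines, in every dimension $n\ge3$.

## 1. Introduction

A torsion-free connection $\nabla$ on a manifold $M$

- *preserves a conformal structure* if $\nabla g=\omega\otimes g$ for some Riemannian metric $g$ and some 1-form $\omega$ on $M$;
- is *locally metric* if every point has a neighbourhood with a parallel Riemannian metric;
- is *reducible* if its holonomy group preserves a nonzero proper subspace of the tangent space.

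Belgun and Moroianu [2] conjectured that, on a closed manifold, a connection with these three properties is either flat or the Levi-Civita connection of a Riemannian metric. This is false.

**Theorem** (Matveev–Nikolayevsky [6]). *For every $n\ge 3$ there is a closed connected $n$-manifold with a torsion-free connection that preserves a conformal structure, is locally metric, reducible and nonflat, and is not the Levi-Civita connection of any Riemannian metric. For $n=3$ one may take the mapping torus of any $A\in \mathrm{SL}(2,\mathbb Z)$ with $\operatorname{tr}A>2$.*

### Known proofs

The shortest proof I know is the original one [6]. It treats $n=3$ and asserts the extension to higher dimensions in a remark. It puts the metric $dx^2+z^4dy^2+dz^2$ on a cover of the mapping torus and shows that the deck group acts by homotheties, so that the Levi-Civita connection descends. Nonflatness is a curvature calculation left to the reader. A global parallel metric is excluded because the connection is incomplete, whereas closed Riemannian manifolds are geodesically complete.

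Kourganoff [5, Example 1.6] generalizes this construction and obtains nonflatness from the curvature formula for warped surfaces. Flamencourt [4] gives examples in all dimensions $n\ge3$, using products and number fields.

Andrada, del Barco and Moroianu [1] study invariant examples on solvable Lie groups. They obtain the connection from the Koszul formula and Weyl's correction term, and derive an algebraic criterion for reducibility. In that framework flatness has to be excluded separately; the flat cases are classified in [3].

### What is new

The proof is new, to my knowledge, but the example is not. In dimension three it is exactly the example of [6]. No simpler manifold is available there, since every three-dimensional counterexample is the mapping torus of an Anosov map [5, Theorems 1.5 and 1.8].

The earlier proofs start from a metric and derive a connection from it. We start from the connection, whose coefficients are the constants $0,1,\pm2$. This removes:

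- the warped metric and the homothety argument;
- the existence theorem for the Levi-Civita connection, and any use of the Koszul, Christoffel or Gauss curvature formulas;
- geodesics and the completeness theorem.

The only added step is to check that the torsion vanishes, which takes three subtractions. No theorem of Riemannian geometry or Lie theory is used.

The mapping torus and its eigendirections are taken from [6], and the frame is the standard frame of Sol geometry. The description of an invariant conformal connection by "scalar plus skew-symmetric" matrices is standard, and is used for this problem in [1, 3].

## 2. Proof in dimension three

**The frame.** Let $A\in\mathrm{SL}(2,\mathbb Z)$ have trace greater than $2$, for example $A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. Choose a basis $u,v$ of $\mathbb R^2$ with $Au=e^{\ell}u$ and $Av=e^{-\ell}v$, where $\ell>0$. The mapping torus
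$$
M=\big((\mathbb R^2/\mathbb Z^2)\times\mathbb R\big)\big/\langle f\rangle,\qquad f(p,t)=(Ap,\,t+\ell),
$$
is a torus bundle over a circle, hence a closed connected manifold. The vector fields
$$
X=e^{t}u,\qquad Y=e^{-t}v,\qquad Z=\partial_t
$$
are $f$-invariant, because $A(e^tu)=e^{t+\ell}u$ and $A(e^{-t}v)=e^{-(t+\ell)}v$. They therefore form a global frame on $M$, with
$$
[Z,X]=X,\qquad [Z,Y]=-Y,\qquad [X,Y]=0. \tag{1}
$$
The function $t$ is defined locally on $M$, and $dt$ is defined globally.

**The connection.** A connection may be prescribed arbitrarily on a global frame. Set
$$
\begin{array}{lll}
\nabla_XX=0,\qquad & \nabla_XY=0, & \nabla_XZ=0,\\[2pt]
\nabla_YX=0, & \nabla_YY=-2Z,\qquad & \nabla_YZ=2Y,\\[2pt]
\nabla_ZX=X, & \nabla_ZY=Y, & \nabla_ZZ=Z.
\end{array} \tag{2}
$$
Thus $\nabla_X$ acts on the frame by zero, $\nabla_Y$ by a skew-symmetric matrix, and $\nabla_Z$ by the identity.

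**(a) It is torsion-free.** The differences
$$
\nabla_ZX-\nabla_XZ=X,\qquad \nabla_ZY-\nabla_YZ=-Y,\qquad \nabla_XY-\nabla_YX=0
$$
equal the brackets (1).

**(b) It preserves a conformal structure.** Let $g$ be the metric for which $X,Y,Z$ are orthonormal. For frame fields $U,V,W$ we have $(\nabla_Ug)(V,W)=-g(\nabla_UV,W)-g(V,\nabla_UW)$. The three rows of (2) thus give $\nabla_Xg=0$, $\nabla_Yg=0$ and $\nabla_Zg=-2g$. That is, $\nabla g=-2\,dt\otimes g$.

**(c) It is locally metric.** By (b), the local metrics $e^{2t}g$ are parallel.

**(d) It is reducible.** The first column of (2) says that $\nabla X=dt\otimes X$. So the local fields $e^{-t}X$ are parallel, and parallel transport preserves the line field $\mathbb RX$.

**(e) It is not flat.** By (1) and (2),
$$
R(Z,Y)Z=\nabla_Z\nabla_YZ-\nabla_Y\nabla_ZZ-\nabla_{[Z,Y]}Z=2Y-2Y+2Y\neq0 .
$$

**(f) It is not a Levi-Civita connection.** Suppose that $h$ is a parallel Riemannian metric on $M$, and put $\varphi=h(Z,Z)$. Since $\nabla_ZZ=Z$, we get $Z\varphi=2\varphi>0$ everywhere. This is impossible at a maximum of $\varphi$ on the closed manifold $M$. $\qquad\blacksquare$

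## 3. Proof in higher dimensions

On $M\times(\mathbb R/\mathbb Z)^{n-3}$, extend the frame by the coordinate fields $W_1,\dots,W_{n-3}$ of the second factor. They commute with all frame fields. Keep (2), put
$$
\nabla_ZW_i=W_i,\qquad \nabla_{W_i}Z=W_i,\qquad \nabla_{W_i}W_i=-Z,
$$
and set all the remaining derivatives of frame fields along frame fields equal to zero.

The new entries satisfy $\nabla_UW_i=\nabla_{W_i}U$ for every frame field $U$, so the torsion still vanishes. As before, $\nabla_Z$ acts on the frame by the identity, and each other frame field acts by a skew-symmetric matrix that kills $X$. Taking $g$ to make the enlarged frame orthonormal, we again have $\nabla g=-2\,dt\otimes g$ and $\nabla X=dt\otimes X$. This gives (b), (c) and (d). Steps (e) and (f) are unchanged. $\qquad\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**1. How to find the table.** Try letting $\nabla_Z$ act on the frame as a constant scalar $a$. By (1), zero torsion forces
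$$
\nabla_XZ=(a-1)X,\qquad \nabla_YZ=(a+1)Y.
$$
The choice $a=1$ kills the first expression and so decouples $X$ from $Z$. Skew-symmetry then supplies $\nabla_YY=-2Z$, and the other entries can be left zero.

**2. Identification with the original example.** Put $z=e^t$, and let $x,y$ be the linear coordinates dual to $u,v$. On the universal cover of $M$,
$$
e^{2t}g=e^{2t}\big(e^{-2t}dx^2+e^{2t}dy^2+dt^2\big)=dx^2+z^4dy^2+dz^2 .
$$
By (a) and (c), the lift of $\nabla$ is the Levi-Civita connection of this metric. So (2) is the connection of [6], for every matrix $A$ allowed there. In particular, we recover the splitting of the universal cover into a line and an incomplete nonflat surface.

**3. The range $n\ge3$ is optimal,** as noted in [6]. On a surface, a parallel line field and a local parallel metric give a local parallel orthonormal frame, so the connection is flat.
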